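\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\eps{\epsilon}
\newcommand\vf{\varphi}
\newcommand{\BV}{BV_\Omega}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title[A sharp phase transition in CML]{A sharp phase transition in coupled
map lattices with linear nearest neighbour coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37L40, 37L60, 82C20}

\begin{abstract}
We exhibit a continuous, mixing, piecewise expanding interval map whose
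lattice with linear north and east coupling has a single critical coupling
strength. Below it there is exactly one invariant probability measure of
bounded variation, and above it there are at least two. On both sides, every
finite lattice has a unique absolutely continuous invariant probability
measure. This removes the gap between the two regimes in the theorem of Bardet
and Keller, at the price of cusps in the local map. We obtain the same result
for the symmetric diffusive coupling in each dimension $d\geq2$. The main step
is to make the deterministic dynamics stochastically monotone, both in the
initial state and in the coupling strength.
\end{abstract}
\maketitle

\section{Introduction}

Let $I=[0,1]$, let $\Lambda$ be $\ZZ^d$ or a torus $(\ZZ/L\ZZ)^d$, and put
$\Omega=I^\Lambda$. Our aim is to find a map $\tau:I\to I$ for which one
critical value of $\eps$ separates uniqueness from coexistence of phases in
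the coupled map lattice (CML)
\begin{equation}
 (T_\eps x)_i=\tau\big((\Phi_\eps x)_i\big),\qquad
 (\Phi_\eps x)_i=(1-\eps)x_i+\frac{\eps}{|U|}\sum_{e\in U}x_{i+e}.
\end{equation}
We treat two couplings:
\begin{itemize}
\item[(NE)] the north and east coupling, $d=2$ and $U=\{e_1,e_2\}$;
\item[(D)] the diffusive coupling, $d\geq2$ and $U=\{\pm e_1,\dots,\pm e_d\}$.
\end{itemize}
As in \cite{KL,BK}, $\BV$ is the space of measures $\mu$ on $\Omega$ with
\[
 \Var\mu:=\sup_{i\in\Lambda}\ \sup_{|\vf|\leq1}\mu(\partial_i\vf)<\infty,
\]
where $\vf$ runs over the $C^1$ functions of finitely many coordinates. A
\emph{phase} is a $T_\eps$-invariant probability measure in $\BV$.

For the coupling (NE), Bardet and Keller \cite[Theorem 1]{BK} found a
piecewise linear $\tau$ and numbers $0<\eps_1<\eps_2<\eta<\frac14$ such that a
phase exists for $\eps\in[0,\frac14]$, is unique for $\eps\leq\eps_1$, and is
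not unique for $\eps\in[\eps_2,\eta]$. Both regimes are reached by
perturbation arguments, and uniqueness is left undecided on $(\eps_1,\eps_2)$
and on $(\eta,\frac14]$. Our main result leaves only one value of $\eps$
undecided.

\begin{thmm}\label{thm:main}
Let $\Lambda=\ZZ^d$, and fix one of the two couplings and any
$\bar\eps\in(0,\frac12)$. There are a continuous, mixing, piecewise expanding
map $\tau$ with finitely many full branches and a number
$\eps_c\in(0,\bar\eps)$ with these properties.
\begin{enumerate}[a)]
\item For $\eps\in[0,\bar\eps]$ there is a translation invariant phase.
\item For $\eps\in[0,\eps_c)$ there is exactly one phase. The iterates of
 every probability measure in $\BV$ converge weakly to it.
\item For $\eps\in(\eps_c,\bar\eps]$ there are at least two translation
 invariant phases.
\end{enumerate}
In case {\rm(NE)}, $\eps_c$ can be placed in any prescribed open subinterval
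of $(\bar\eps/2,\bar\eps)$.
\end{thmm}

Transitions in diffusively coupled lattices were observed numerically by
Miller and Huse \cite{MH}. The comparison with a probabilistic cellular
automaton (PCA), on which both \cite{BK} and this paper rest, comes from
Gielis and MacKay \cite{GM}. Their couplings are designed to make the CML
isomorphic to a PCA, so that it inherits the phase diagram of the automaton.
De Maere \cite{dM} proved a transition, with exponential decay of
correlations, for a discontinuous coupling modelled on Stavskaya's automaton.
For mean field couplings see \cite{BKZ,BL}. We know of no earlier proof of a
sharp threshold for a linear nearest neighbour coupling.

With a linear coupling the symbolic process is only close to a PCA: it has
infinite memory and infinite range. Near the critical point of the PCA, errors
of a fixed size, however small, do not determine the number of phases. We get
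around this by proving an \emph{exact} monotonicity. We construct a cone of
signed densities which the transfer operator preserves, and which contains the
$\eps$-derivatives of the evolved densities. Methods for attractive particle
systems \cite{Li} then become available. The elements of the cone are sums of
terms whose integral over one coordinate vanishes, a type of decomposition
used for weak coupling by Keller and Liverani \cite{KL}.

\begin{rem}
Unlike the map of \cite{BK}, our $\tau$ is neither symmetric nor piecewise
linear. Its slope is infinite at finitely many points, among them the turning
points. We need these cusps in order to differentiate in $\eps$. Already for
one map, the invariant density need not be differentiable in a parameter when
the slopes are bounded \cite{Ba}, and Bahsoun and Galatolo \cite{BG} showed
that cusps can restore differentiability. We do not know whether
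Theorem~\ref{thm:main} holds with a piecewise linear map. We also do not
decide uniqueness at $\eps_c$, or count the phases above $\eps_c$. In case (D)
our $\eps_c$ is close to $\bar\eps$.
\end{rem}

As in \cite[Theorem 2]{BK}, the transition occurs only in infinite volume.

\begin{thmm}\label{thm:finite}
Let $\tau$ be the map of Theorem~\ref{thm:main}, let $\eps\in[0,\bar\eps]$ and
let $\Lambda=(\ZZ/L\ZZ)^d$, $L\geq1$. Then $T_\eps$ has exactly one absolutely
continuous invariant probability measure. Its density has bounded variation
and is positive almost everywhere. The measure is mixing, exponentially so for
Lipschitz observables.
\end{thmm}

The map is defined in section~\ref{sec:map} and the cone in
section~\ref{sec:local}. Section~\ref{sec:global} proves
Theorem~\ref{thm:main}, up to two estimates which are supplied in
sections~\ref{sec:peierls} and~\ref{sec:bv}. Theorem~\ref{thm:finite} is
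proved in section~\ref{sec:finite}.

\section{The local map}\label{sec:map}

We choose a deterministic rule $R$, then transition probabilities $W$, and
finally $\tau$. Put $V=U\cup\{0\}$. Distances on lattices refer to the maximum
norm.

\subsection*{The rule}
The rule acts on configurations $\eta\in\{0,\dots,m\}^\Lambda$ of
\emph{levels}. In case (NE), $m=1$ and $(R\eta)_i$ is the majority of
$\eta_i,\eta_{i+e_1},\eta_{i+e_2}$; this is Toom's rule \cite{To}. In case
(D), $m=3$. If $s$ is the second smallest and $s'$ the largest of the $2d$
numbers $\eta_{i+e}$, $e\in U$, counted with multiplicity, then
\[
 (R\eta)_i=\begin{cases}
 \min(s+1,3)&\text{if }s\geq1,\\
 1&\text{if }s=0,\ s'=3,\\
 0&\text{otherwise.}\end{cases}
\]
Both rules are nondecreasing, are symmetric in the neighbours $i+U$, and fix
the constant configurations $0$ and $m$. Both erase a single $1$ among zeros
in one step.

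Let $\B_t$ be the set of sequences $(\eta^0,\dots,\eta^{t-1})$ with the
following property. There is a path $i_0,\dots,i_t=0$ with
$|i_{s+1}-i_s|\leq1$ such that, for at least $t/2$ of the times $s<t$,
$\eta^s$ has a nonzero entry within distance $2$ of $i_s$. This is an
increasing event. The next lemma is proved in section~\ref{sec:peierls}.

\begin{lem}\label{lem:toom}
The following holds for all small $q>0$. Let $(\eta^t)_{t\geq0}$ be random
configurations on $\ZZ^d$ with $\eta^0\equiv0$. Call $(i,t)$ an \emph{error}
if $\eta^t_i>(R\eta^{t-1})_i$. Assume that each finite set $A$ consists of
errors with probability at most $(2q)^{|A|}$. Then, for $s\geq0$ and $t\geq1$,
\[
 \mathbb P(\eta^s_0\neq0)\leq\tfrac14,\qquad
 \mathbb P\big((\eta^s,\dots,\eta^{s+t-1})\in\B_t\big)\leq4^{-t}.
\]
If instead $\eta^0\equiv m$ and errors are defined by
$\eta^t_i<(R\eta^{t-1})_i$, then $\mathbb P(\eta^s_0\neq m)\leq\frac14$.
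\end{lem}

We fix such a $q$, with $2m|V|\sqrt{2q}\leq\frac12$.

\subsection*{The transition probabilities}
An \emph{alphabet} is a finite set $\A\subset(0,1)$ of \emph{symbols} with a
level function $\ell:\A\to\{0,\dots,m\}$ that takes each value the same number
$n$ of times. For a \emph{pattern} $c\in\A^V$ let $R(c)$ be the output of the
rule on the levels of $c$, and put
\[
 y_c(\eps)=c_0+\eps Y_c,\qquad Y_c=\frac1{|U|}\sum_{e\in U}c_e-c_0 .
\]
A function $W$ from $\RR$ to the probability vectors on $\{0,\dots,m\}$
defines a PCA on $\A^{\ZZ^d}$ for each $\eps$: a site that sees the pattern
$c$ takes the symbol $a$ with probability $W_{\ell(a)}(y_c(\eps))/n$,
independently of the other sites. A vector $\xi\in\RR^{\{0,\dots,m\}}$ is
called \emph{upward} if its sum is zero and its \emph{tails}
$\sum_{s\geq r}\xi_s$, $1\leq r\leq m$, are strictly positive. The unit
vectors are denoted by $\mathbf d_0,\dots,\mathbf d_m$.

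\begin{lem}\label{lem:W}
There are an alphabet, numbers $0<\eps_-<\eps_+<\bar\eps$, an integer $t_0$,
and a smooth $W$ with positive entries, constant near $\pm\infty$, with the
following properties. In {\rm a)--c)}, $\eps\in[\eps_-,\bar\eps]$.
\begin{enumerate}[a)]
\item If $c'$ is obtained from $c$ by replacing one entry by a symbol of the
 next higher level, then $W(y_{c'}(\eps))-W(y_c(\eps))$ is upward.
\item If $c$ is not constant, then $\frac{d}{d\eps}W(y_c(\eps))$ is upward.
 For $a\in\A$, $W'(a)=0$ and $-W''(a)$ is upward.
\item $W(y_c(\eps))$ gives mass at most $q$ to the levels above $R(c)$. If
 $\eps\geq\eps_+$, the same is true of the levels below $R(c)$.
\item For each $\eps\in[0,\eps_-]$ there is $t\in\{1,\dots,t_0\}$ such that,
 from any initial state, the PCA has a nonzero level at $(0,t)$ with
 probability at most $(2t+1)^{-d}/(8m)$.
\end{enumerate}
In case {\rm(NE)} any $\bar\eps/2<\eps_-<\eps_+<\bar\eps$ can be used.
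\end{lem}

\begin{proof}
We identify patterns that differ by a permutation of $U$. Below we choose $\A$
and $\eps_-$ so that the sets $y_c([\eps_-,\bar\eps])$ are pairwise disjoint
and $Y_c\neq0$ for nonconstant $c$. Take any $\eps_+\in(\eps_-,\bar\eps)$ and
a smooth nondecreasing $\theta$ that equals $0$ up to $\eps_-$ and $1$ from
$\eps_+$ on. Put $\theta_c=\theta$ if $\ell(c_0)=0$, and $\theta_c=1$
otherwise. Prescribe
\begin{equation}\label{eq:W0}
 W^0(y_c(\eps))=\mathbf d_0+(1-\tfrac q2)\,\theta_c(\eps)\,
 (\mathbf d_{R(c)}-\mathbf d_0),\qquad\eps\in[\eps_-,\bar\eps].
\end{equation}
For constant $c$ the right side does not depend on $\eps$, so this is
consistent. The tails of \eqref{eq:W0} are nondecreasing in $\eps$ and in the
levels of $c$. We shall extend $W^0$ to a smooth function, constant near each
symbol and near $\pm\infty$, with $W^0_0\geq q/2$, so that each
$\eps\leq\eps_-$ satisfies one of two conditions:
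\begin{enumerate}[(i)]
\item $W^0(y_c(\eps))=\mathbf d_0$ whenever $\ell(c_0)=0$;
\item among the patterns with any given levels, the proportion with
 $W^0(y_c(\eps))\neq\mathbf d_0$ is at most $5^{-d}/(16m)$.
\end{enumerate}

\emph{Case} (NE). Let $\A=\{\frac14,\frac34\}$, with levels $0$ and $1$. The
six values of $2y_c(\eps)-\frac12$ are
$0,\frac\eps2,\eps,1-\eps,1-\frac\eps2,1$. Their ranges are disjoint when
$\eps_->\bar\eps/2$. Put $W^0=\mathbf d_0$ on
$(-\infty,\frac14+\frac{\eps_-}2]$. This agrees with \eqref{eq:W0} and gives
(i).

\emph{Case} (D). Choose $n$ with $2|V|^2/n\leq5^{-d}/(16m)$, and $4n$ symbols
that are algebraically independent over $\mathbb Q(\bar\eps)$. Since
$1-\bar\eps>\frac12$, the number $y_c(\bar\eps)$ determines $c$. Let
$\mathcal Y\supset\A$ be the set of these numbers.

Suppose that $0<\eps<\bar\eps$, that the entries of $c$ are distinct, and that
$y_c(\eps)=y_{c'}(\bar\eps)$. Then $\eps=(y_{c'}(\bar\eps)-c_0)/Y_c$ is a
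quotient of two linear forms in the symbols. These forms are not proportional.
Otherwise $y_c(\eps)=y_{c'}(\bar\eps)$ would be an identity of forms, although
the left side has a coefficient $\eps/|U|$ and all nonzero coefficients on the
right are at least $\bar\eps/|U|$. By unique factorization, $\eps$ therefore
determines $Y_c$ up to a scalar, and hence the set of symbols in $c$. Among
patterns with given levels, a proportion at most $|V|^2/n$ has a repeated
entry, and a proportion at most $|V|/n$ has $c_0$ in a given set of $|V|$
symbols. So $y_c(\eps)\in\mathcal Y$ for a proportion at most $2|V|^2/n$.

Let $g\in(0,\bar\eps)$ be smaller than all gaps of $\mathcal Y$. Put
$E=[\frac g2,\bar\eps-\frac g2]$, and let $\mathcal N$ be the
$\kappa$-neighbourhood of $\mathcal Y$. By compactness, if $\kappa<g/4$ is
small enough, then for each $\eps\in E$ there is $\eps'\in E$ with
\[
 \{c:y_c(\eps)\in\mathcal N\}\subset\{c:y_c(\eps')\in\mathcal Y\}.
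\]
Put $\eps_-=\bar\eps-\kappa/2$, and $W^0=\mathbf d_0$ outside $\mathcal N$.
Then (ii) holds on $E$. If $\ell(c_0)=0$, we also put $W^0=\mathbf d_0$ on a
part of the component of $\mathcal N$ around $y_c(\bar\eps)$: on all of it if
$c$ is constant, and otherwise on its points $y_c(\eps)$ with
$\eps\leq\eps_-$. For $\eps\in[0,\eps_-]\setminus E$, the point $y_c(\eps)$
lies within $g/2$ of $c_0$ or of $y_c(\bar\eps)$, and so in no other component
of $\mathcal N$. Hence (i) holds for these $\eps$.

\emph{Conclusion.} Consider the PCA of $W^0$. Under (i), the level at $(0,t)$
is nonzero with probability at most $(1-q/2)^t$. Under (ii), the level at
$(0,2)$ is nonzero with probability at most $5^{-d}/(16m)$, because the
symbols at time $1$ are independent and uniform given their levels. So $W^0$
satisfies d) with $16m$ in place of $8m$.

It remains to make the inequalities strict. Let $Q=m|V|+2$ and
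$|c|=\sum_{e\in V}\ell(c_e)$. Take a smooth $z:\RR\to(0,1)$, constant near
$\pm\infty$, with $z(y_c(\eps))=(1+|c|+\eps)/Q$ for nonconstant $c$ and
$\eps\in[\eps_-,\bar\eps]$, and with $z(y)=(1+|V|\ell(a)-(y-a)^2)/Q$ near each
$a\in\A$. Let $W^1(y)$ be the binomial distribution with parameters $m$ and
$z(y)$. Its derivative with respect to $z$ is upward, so $W^1$ satisfies a)
and b). For small $\kappa'>0$, the function $W=(1-\kappa')W^0+\kappa'W^1$ has
all four properties.
\end{proof}

\subsection*{The map}
Divide $I$ into intervals $J_a=[a^-,a^+]$, $a\in\A$, with $a^-<a<a^+$. Put
$\ell=\ell(a)$ on $J_a$; the endpoints will not matter. For a large number
$k$, let $p_a$ be the probability density on $J_a$ proportional to
\[
 (x-a^-)^{k(a-a^-)-1}(a^+-x)^{k(a^+-a)-1},
\]
extended by zero. This beta density has mean $a$, variance $v_a\asymp k^{-1}$
and fourth central moment $O(k^{-2})$. For large $k$ it is log-concave, it
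lies in $C^3(\RR)$, and $\int|p_a'/p_a|^{2d+2}p_a<\infty$. The function
$\rho=\frac1n\sum_ap_a$ has integral one over each level set.

For a large integer $N$ and $b\in\ZZ$ put
\[
 G_b(x)=\int_0^xW_{\ell(z)}(b/N)\,\rho(z)\,dz,\qquad
 \chi_b(x)=\begin{cases}(b+G_b(x))/N,&b\text{ even},\\
 (b+1-G_b(x))/N,&b\text{ odd}.\end{cases}
\]
Each $\chi_b$ is a homeomorphism from $I$ onto $[\frac bN,\frac{b+1}N]$. We
define
\begin{equation}
 \tau=\chi_b^{-1}\quad\text{on }[\tfrac bN,\tfrac{b+1}N],\qquad0\leq b<N.
\end{equation}
This map is continuous, has $N$ full branches, and satisfies
$|\tau'|\geq N/\sup\rho$.

The remaining constants are chosen in this order: a small $\delta\leq\frac12$,
depending only on the data of Lemma~\ref{lem:W}, then $k$, then $N$. Constants
$C$ and $O_k(\cdot)$ may depend on $k$, while those in $O(\cdot)$ may not.
None of them depends on $N$, $\Lambda$, $\eps$ or the densities considered.

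\section{The coupling: local estimates}\label{sec:local}

In this section $\Lambda$ is a torus and $\eps\in[0,\bar\eps]$. The matrix
$\Phi=\Phi_\eps$ is doubly stochastic, and the absolute row and column sums of
$\Phi^{-1}$ are at most $(1-2\bar\eps)^{-1}$. Write
$\rho_S(x)=\prod_{j\in S}\rho(x_j)$, and extend densities by zero to
$\RR^\Lambda$. The transfer operator $P=P_\eps$ of $T_\eps$ is
\begin{equation}\label{eq:P}
 Pf(x)=\frac{\rho_\Lambda(x)}{|\det\Phi|}\sum_{b\in\ZZ^\Lambda}
 f\big(\Phi^{-1}(\chi_{b_j}(x_j))_j\big)\prod_j\frac{W_{\ell(x_j)}(b_j/N)}N .
\end{equation}

The \emph{cells} are the boxes $J_\sigma=\prod_jJ_{\sigma_j}$,
$\sigma\in\A^\Lambda$. Let $\Lip e$ be the largest Lipschitz constant of a
function $e$ in a single variable within a single cell, and let
$\|e\|=\sup|e|+\Lip e$.

\begin{defi}
A function $f=u\rho_\Lambda$ is \emph{$\kappa$-regular} if on each cell either
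$u=0$, or $u>0$ and $\Lip\log u\leq\kappa$. \emph{Regular} means $1$-regular.
A regular $f$ is \emph{smoothly regular} if on each closed cell $u$ is $C^2$
and $|\partial_j\partial_lu|\leq u$ for all $j,l$.
\end{defi}

Sums, marginals and restrictions to cells preserve $\kappa$-regularity.
Regular probability densities satisfy
$\Var f=\max_l\int|\partial_lf|\leq C$.

\subsection*{Riemann sums in many variables}
We need to estimate \eqref{eq:P} with relative errors that are uniform in
$\Lambda$, although $\rho$ has zeros. Let $K=1+\max_s\sup|W_s'/W_s|$. A
\emph{grid} is a measure on $\RR$ with atoms of mass $e^{\alpha_b}/N$ at
points $y_b$, $b\in\ZZ$, where $|\alpha_b|\leq K/N$ and
$|y_b-y_*-b/N|\leq1/N$ for some $y_*\in\RR$. For grids
$\gamma=(\gamma_j)_{j\in\Lambda}$ put
\[
 Z[G]=Z_\gamma[G]=|\det\Phi|^{-1}\int G(\Phi^{-1}y)\prod_jd\gamma_j(y_j).
\]
Let $\gamma(x)_j$ be the grid with $y_b=\chi_b(x_j)$ and
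$e^{\alpha_b}=W_{\ell(x_j)}(b/N)/W_{\ell(x_j)}(y_b)$. Then
\begin{equation}\label{eq:PZ}
 Pf(x)=\rho_\Lambda(x)\,Z_{\gamma(x)}[fw_x],\qquad
 w_x(z)=\prod_jW_{\ell(x_j)}((\Phi z)_j).
\end{equation}
While $x$ stays in one cell, $w_x$ does not change, and the first two
derivatives of $y_b$ and $\alpha_b$ in $x_j$ are at most $C/N$.

Let $F(z)=u(z)\prod_lp_{\sigma_l}(z_l)$, where $\log u$ is $K$-Lipschitz in
each variable on $\RR^\Lambda$. If $f\neq0$ is regular and supported in
$J_\sigma$, then $fw_x$ has this form; extend $u$ using the nearest point
projection onto $J_\sigma$. For $B\subset\Lambda$ let $F_B$ be obtained from
$F$ by replacing $p_{\sigma_l}(z_l)$ with $\omega(z_l)=e^{-(K+1)|z_l|}$ for
all $l\in B$. A locally Lipschitz function $G$ is \emph{$B$-dominated} if
$|G|\leq F_B$ and $|\partial_lG|\leq F_{B\cup\{l\}}$ a.e.\ for all
$l\in\Lambda$. Note that $F_B/C$ is $B$-dominated.

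\begin{lem}\label{lem:grid}
For large $N$, the following holds for all $F$, $B$ and $\gamma$ and all
$B$-dominated $G$. Here $S\subset\Lambda$ and $1\leq|S|\leq|V|$.
\begin{enumerate}[a)]
\item $Z[F_{B\cup\{l\}}]\leq4e^KZ[F_B]$ for all $l$. In particular $Z[F]>0$.
\item If one grid moves with $|\dot y_b|,|\dot\alpha_b|\leq1/N$, then
 $|\frac d{dt}Z[G]|\leq\frac CNZ[F_B]$. Replacing one grid by any other
 changes $\log Z[F_B]$ by at most $\frac CN$, and $Z[G]$ by at most
 $\frac CNZ[F_B]$.
\item If $S\subset B$ and $\int G\,dz_S=0$, then $|Z[G]|\leq\frac CNZ[F_B]$.
\item Let $\vf$ be a function of $z_S$ with $C^3$ norm $O(1)$ on $I^S$, and
 put $\langle\vf\rangle=Z[\vf F]/Z[F]$. Then
 $\langle\vf\rangle=\vf(\sigma)+O(k^{-1/2})+O_k(N^{-1})$. If $\vf$ and
 $\nabla\vf$ vanish at $\sigma$, then
 \[
 \langle\vf\rangle=\tfrac12\sum_{l\in S}v_{\sigma_l}\,\partial_l^2\vf(\sigma)
 +O(k^{-3/2})+O_k(N^{-1}).
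 \]
\end{enumerate}
\end{lem}

\begin{proof}
We first show that a) for a given $B$ and all $\gamma$ implies b) and c) for
that $B$. If $\gamma_j$ moves, then
\[
 \Big|\frac d{dt}Z[G]\Big|\leq\frac1N\Big(Z[F_B]+
 \sum_l|\Phi^{-1}_{lj}|\,Z[F_{B\cup\{l\}}]\Big)\leq\frac CNZ[F_B].
\]
After a shift of the index $b$, linear interpolation joins any two grids by
such a motion of bounded duration. We apply the estimate first to $F_B/C$ and
then to $G$, and obtain b).

For c) let first $S=\{l\}$, and put
$\hat G=\int_{-\infty}^{z_l}G=-\int_{z_l}^\infty G$. As $l\in B$, all the
majorants decay at rate at least $1$ in $|z_l|$. So $\hat G$ is
$B$-dominated. Let $h(t)$ be the value of $Z$ on $\hat G$ with $z_l$ replaced
by $z_l+t$. Then $h'(t)$ is the same expression for $G$. This substitution
amounts to translating at most $|V|$ grids. By b),
\[
 |h(t)-h(0)|+|h'(t)-h'(0)|\leq\tfrac CNZ[F_B],\qquad0\leq t\leq1.
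\]
The mean value theorem now bounds $Z[G]=h'(0)$. For $S=\{l_1,\dots,l_s\}$ put
$\Pi_lG=p_{\sigma_l}(z_l)\int G\,dz_l$. Then
$G=\sum_r(1-\Pi_{l_r})\Pi_{l_{r-1}}\cdots\Pi_{l_1}G$. Each term is
$B$-dominated up to a constant, and has integral zero in one variable of $S$.
This proves c).

We prove a) by downward induction on $B$. It is trivial for $l\in B$. For
$l\notin B$ let $h=\int u\omega\,dz_l/\int up_{\sigma_l}dz_l$. Then
$h\leq2e^K$, and $\log h$ is $2K$-Lipschitz in each variable. The function
$F_{B\cup\{l\}}-hF_B$ has integral zero in $z_l$, and is
$(B\cup\{l\})$-dominated up to a constant. By c) for $B\cup\{l\}$,
\[
 Z[F_{B\cup\{l\}}]\leq2e^KZ[F_B]+\tfrac CNZ[F_{B\cup\{l\}}].
\]
Here $C$ does not depend on $B$, so $N\geq2C$ closes the induction.

For d) let $\bar\vf$ be the mean of $\vf$ over $z_S$ for the weight
$u\prod_{l\in S}p_{\sigma_l}$. It is bounded, and uniformly Lipschitz in each
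remaining variable. By c) and a),
$\langle\vf-\bar\vf\rangle=O_k(N^{-1})$. The normalized weight equals
$\big(1+O(|z_S-\sigma_S|+k^{-1/2})\big)\prod_{l\in S}p_{\sigma_l}$. Taylor's
formula and the moments of $p_a$ therefore give both expansions for $\bar\vf$,
uniformly in the remaining variables.
\end{proof}

\begin{prop}\label{prop:one}
Given $\delta$, let $k$ and then $N$ be large. Let $f\neq0$ be regular and
supported in $J_\sigma$, and put $y_j=(\Phi_\eps\sigma)_j$.
\begin{enumerate}[a)]
\item $Pf=e^{\psi}\rho_\Lambda\prod_jW_{\ell(x_j)}(y_j)$, where
 $\Lip\psi\leq\delta$ and an arbitrary change of one coordinate changes $\psi$
 by at most $\delta$. If $f$ is smoothly regular, so is $Pf$.
\item If $f$ is smoothly regular, $L\geq3$ and $\eps\geq\eps_-$, then
 $\partial_\eps P_\eps f=\sum_jH_j$, where $\int H_j\,dx_j=0$ and
 \[
 H_j=\vartheta\,\Big(\frac{\xi_{\ell(x_j)}}{W_{\ell(x_j)}(y_j)}+e\Big)Pf .
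 \]
 Here $\vartheta>0$ is a constant, $\|e\|\leq\delta$, and $\xi$ is one of the
 upward vectors of Lemma~\ref{lem:W}b). All three depend on $j$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Let $F=fw_x/w_x(\sigma)$, so that $e^{\psi(x)}=Z_{\gamma(x)}[F]$.
Lemma~\ref{lem:grid}b) gives $\Lip\psi\leq C/N$. An arbitrary change of $x_j$
replaces one grid, and multiplies $F$ by a smooth function $\vf$ of $z_{j+V}$
with $\vf(\sigma)=1$. By parts b) and d) of the lemma, $\psi$ changes by
$O(k^{-1/2})+O_k(N^{-1})$. If $f$ is smoothly regular, then
$F\in C^2(\RR^\Lambda)$ and
\begin{equation}\label{eq:C2}
 |\partial_l\partial_{l'}F|\leq CF_{\{l,l'\}} .
\end{equation}
Differentiating twice and using part a) of the lemma, we see that the second
derivatives of $x\mapsto Z_{\gamma(x)}[F]$ are at most $\frac CNZ[F]$.

b) Put $Y_j(z)=\partial_\eps(\Phi_\eps z)_j$. The density $g$ of $y=\Phi_\eps z$
under $f$ obeys the continuity equation
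$\partial_\eps g=-\sum_j\partial_{y_j}(Y_jg)$. Let $H_j$ be the image of the
$j$-th term under the transfer operator of the uncoupled map. That map acts
coordinatewise, so $\int H_j\,dx_j=0$. As
$\partial_{y_j}=\sum_l\Phi^{-1}_{lj}\partial_{z_l}$, the product rule and
\eqref{eq:PZ} give
\[
 \frac{H_j}{Pf}=\langle\vf\rangle-\sum_l\Phi^{-1}_{lj}
 \frac{Z[\partial_l(Y_jF)]}{Z[F]},\qquad
 \vf(z)=Y_j(z)\,\frac{W_s'}{W_s}((\Phi z)_j),\quad s=\ell(x_j).
\]
By \eqref{eq:C2}, $\partial_l(Y_jF)/C$ is $\{l\}$-dominated. Hence the sum is
$O_k(N^{-1})$ by Lemma~\ref{lem:grid}a),c), and $\Lip(H_j/Pf)=O_k(N^{-1})$ by
Lemma~\ref{lem:grid}a),b).

We evaluate $\langle\vf\rangle$ with Lemma~\ref{lem:grid}d). If the pattern
$c$ of $\sigma$ at $j$ is not constant, the first expansion gives the claim
with $\vartheta=1$ and $\xi=\frac d{d\eps}W(y_c(\eps))$. If $c\equiv a$, then
\[
 \vf(z)=Y_j(z)\,\big((\Phi z)_j-a\big)\,W_s''(a)/W_s(a)
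 +O(|z_{j+V}-\sigma_{j+V}|^3).
\]
The second expansion gives the claim with $\xi=-W''(a)$ and
$\vartheta=(1-\eps-\eps/|U|)v_a$, since $\vartheta\asymp k^{-1}$.
\end{proof}

We note two consequences of part a). First, integrating out variables
preserves both bounds on $\psi$. So, for $|S|\leq|V|$,
\begin{equation}\label{eq:factor}
 Pf=g\,(1+e)\,\rho_S\prod_{j\in S}W_{\ell(x_j)}(y_j),\qquad\|e\|=O(\delta),
\end{equation}
where $g=\int Pf\,dx_S$ is $\delta$-regular. The same holds for every marginal
of $Pf$.

Second, start the CML from a regular probability density, and condition on the
cells visited up to some time, the last being $J_\sigma$. The conditional
density at that time is regular. So, for any $A\subset\Lambda$, the
conditional probability of given symbols $(a_j)_{j\in A}$ at the next time is
at most
\begin{equation}\label{eq:pca}
 e^{\delta|A|}\prod_{j\in A}W_{\ell(a_j)}((\Phi\sigma)_j)/n .
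\end{equation}

\subsection*{The cone}
\begin{defi}
A \emph{step} at the site $i$ is a function $\zeta=f^1-f^0$ with
$\int\zeta\,dx_i=0$, where $f^0,f^1$ are regular and supported in cells
$J_{\sigma^0},J_{\sigma^1}$, the configurations $\sigma^0,\sigma^1$ agree off
$i$, and $\ell(\sigma^1_i)=\ell(\sigma^0_i)+1$. Its \emph{mass} is
$|\zeta|=\int f^0$ and its \emph{base} is the level configuration
$\ell(\sigma^0)$. We write $f\preceq f'$ if $f'-f$ is a finite sum of steps.
\end{defi}

A step at $i$ annihilates all functions that do not depend on $x_i$, and
$\int\ell(x_i)\zeta=|\zeta|$. So in any representation of $f'-f$ as a sum of
steps, the total mass at $j$ is $\int\ell(x_j)(f'-f)$. If $f\preceq f'$ and
$\vf$ depends only on $x_B$, it follows that
\begin{equation}\label{eq:tv}
 \Big|\int\vf\,(f'-f)\Big|\leq2\sup|\vf|\sum_{j\in B}\int\ell(x_j)(f'-f).
\end{equation}

\begin{lem}\label{lem:absorb}
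For each $\xi_*>0$ there is $\delta_*>0$, independent of $k$, $N$ and
$\Lambda$, with the following property. Let $1\leq|S|\leq|V|$, let $g$ be a
$\frac12$-regular function of $x_{\Lambda\setminus S}$, and let
\[
 H=g\,\rho_S\Big(\sum_{j\in S}\xi^j(\ell(x_S))+e\Big),\qquad
 \|e\|\leq\delta_*,\qquad\int H\,dx_S=0 .
\]
Assume that each $\xi^j$, as a function of its $j$-th argument, is upward with
tails at least $\xi_*$. Then $H$ is a sum of steps at sites of $S$.
\end{lem}

\begin{proof}
We may take $e=0$ where $g=0$. Averaging successively over the variables of
$S$ with the density $\rho/(m+1)$, we write $e=\sum_{j\in S}e_j$ with
$\int e_j\rho(x_j)dx_j=0$ and $\|e_j\|\leq2\delta_*$. So it suffices to treat
$\rho(x_j)(\xi_{\ell(x_j)}+e_j)$ for one $j$, with all other symbols fixed.

Call $(a,a')$ an edge if $\ell(a')=\ell(a)+1$. If $\Xi_1,\dots,\Xi_m$ are the
tails of $\xi$, then
\[
 \rho\,\xi_\ell=n^{-2}\sum_{(a,a')}\Xi_{\ell(a')}\,(p_{a'}-p_a).
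\]
Write $\rho e_j=\sum_ap_a(\bar e_a+\tilde e_a)$, where $\bar e_a$ does not
depend on $x_j$ and $\int p_a\tilde e_a\,dx_j=0$. Then $\sum_a\bar e_a=0$. The
edges connect $\A$, so $\sum_a\bar e_ap_a$ is a combination of the differences
$p_{a'}-p_a$ whose coefficients are fixed linear functions of $(\bar e_a)$.
Attach each term $p_a\tilde e_a$ to one edge containing $a$. Every edge now
carries a function
\[
 n^{-2}\,\Xi_{\ell(a')}\big((1+e')p_{a'}-(1+e'')p_a\big),\qquad
 \|e'\|+\|e''\|=O(\delta_*/\xi_*),
\]
with integral zero in $x_j$. For small $\delta_*$, its product with
$g\rho_{S\setminus\{j\}}$ is a step.
\end{proof}

Let $\rho^-$ and $\rho^+$ be the restrictions of $\rho$ to the levels $0$ and
$m$. Put $\Pi^\pm_Sf=\prod_{j\in S}\rho^\pm(x_j)\int f\,dx_S$ and
$f^\pm=\prod_{j\in\Lambda}\rho^\pm(x_j)$.

\begin{prop}\label{prop:cone}
Let $\delta$ be small and $L\geq3$.
\begin{enumerate}[a)]
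\item $\Pi_S^-Pf\preceq Pf\preceq\Pi_S^+Pf$ for regular $f$ and all
 $S\subset\Lambda$. In particular $f^-\preceq Pf\preceq f^+$ if $\int f=1$.
\item If $\eps\geq\eps_-$ and $\zeta$ is a step at $i$, then $P\zeta$ is a sum
 of steps at sites of $i-V$.
\item If $\eps\geq\eps_-$ and $f$ is smoothly regular, then
 $\partial_\eps P_\eps f\succeq0$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:absorb} three times. By compactness, the tails that
occur have a positive lower bound that depends only on the data of
Lemma~\ref{lem:W}. In a) and c) we may assume that $f$ is supported in one
cell.

a) Replace the coordinates in $S$ one at a time. By \eqref{eq:factor} for the
marginals of $Pf$, each difference has the form required by the lemma, with a
single site $j$ and with $\xi^j=W(y_j)-\mathbf d_0$ or
$\xi^j=\mathbf d_m-W(y_j)$.

b) Let $\zeta=f^1-f^0$ and $S=i-V$. The coordinates of $T_\eps x$ outside $S$
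do not depend on $x_i$. So the function $g$ in \eqref{eq:factor} is exactly
the same for $f^0$ and $f^1$. With $y^0=\Phi\sigma^0$ and $y^1=\Phi\sigma^1$,
\[
 P\zeta=g\rho_S\Big(\prod_{j\in S}W_{\ell(x_j)}(y^1_j)
 -\prod_{j\in S}W_{\ell(x_j)}(y^0_j)+e\Big),\qquad\|e\|=O(\delta).
\]
Expand the difference of the products telescopically. The $j$-th term is a
positive multiple of $W(y^1_j)-W(y^0_j)$, which is upward by
Lemma~\ref{lem:W}a).

c) By Proposition~\ref{prop:one}b) and \eqref{eq:factor},
$H_j=\vartheta g\rho(x_j)(\xi_{\ell(x_j)}+e)$ with $\|e\|=O(\delta)$.
\end{proof}

We fix $\delta$ so that this proposition holds and
$\exp(\delta t_0(2t_0+1)^d)\leq2$.

\section{The coupling: global consequences}\label{sec:global}

For a function $\Psi$ of $t+1$ level configurations on a torus with $L\geq3$,
write $\Psi_\eps(x)=\Psi(\ell(x),\ell(T_\eps x),\dots,\ell(T_\eps^tx))$. Let
$\Psi^\eta$ be $\Psi$ with its first argument fixed at $\eta$.

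\begin{lem}\label{lem:mono}
Let $\Psi$ be nondecreasing, $f$ smoothly regular, and
$\eps_-\leq\eps\leq\eps'\leq\bar\eps$. Then
$\int\Psi_\eps f\leq\int\Psi_{\eps'}f$.
\end{lem}

\begin{proof}
Let $\zeta=f^1-f^0$ be a step with base $\eta$. Lowering the first argument of
$\Psi$ to $\eta$ on the support of $f^1$ gives, for $t\geq1$,
\begin{equation}\label{eq:lower}
 \int\Psi_\eps\,\zeta\geq\int\Psi^\eta_\eps\,P_\eps\zeta .
\end{equation}
By Proposition~\ref{prop:cone}b) and induction on $t$, it follows that
$\int\Psi_\eps\zeta\geq0$ for every step.

The lemma is also proved by induction on $t$, the case $t=0$ being trivial.
Let $f$ be supported in one cell, with levels $\eta$. Then
\[
 \int\Psi_{\eps'}f=\int\Psi^\eta_{\eps'}P_{\eps'}f
 \geq\int\Psi^\eta_\eps P_{\eps'}f
 \geq\int\Psi^\eta_\eps P_\eps f=\int\Psi_\eps f .
\]
The first inequality is the induction hypothesis. The second follows by
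integrating Proposition~\ref{prop:cone}c) from $\eps$ to $\eps'$ against the
fixed function $\Psi^\eta_\eps$.
\end{proof}

To pass from regular densities to all of $\BV$ we use the following estimate,
proved in section~\ref{sec:bv}.

\begin{prop}\label{prop:bv}
Let $\Lambda$ be a torus, $\eps\in[0,\bar\eps]$, and $f$ a probability density
of bounded variation. For each $t\geq1$ there is a regular probability density
$g$ with
\[
 \|P^tf-g\|_{L^1}^2\leq C\,|\Lambda|\,t^{-d-1/2}\Var f .
\]
\end{prop}

Let $\nu^\pm$ be the product measures on $I^{\ZZ^d}$ with one-site densities
$\rho^\pm$. Any quantity involving finitely many sites and times can be
computed on a large torus, and we do so without further comment.

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:main}a).}
The iterates of $\nu^-$ are translation invariant and have regular marginals,
hence uniformly bounded variation. As $T_\eps$ is continuous, every weak limit
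point of their Ces\`aro averages is a translation invariant phase. \qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:main}b) and c).}

\emph{1. A criterion for uniqueness.} Suppose that for every continuous $\vf$
depending on finitely many coordinates,
\begin{equation}\label{eq:U}
 \lim_{t\to\infty}\ \sup_{L\geq4t}\ \sup_{f,f'}
 \Big|\int\vf\,P_\eps^t(f-f')\Big|=0,
\end{equation}
where $f,f'$ are regular probability densities on the torus of side $L$. Let
$\nu,\nu'\in\BV$ be probability measures. Regard their marginals on the cube
of radius $4t$ as densities on the torus of side $8t+1$. By
Proposition~\ref{prop:bv}, after $t$ or $t+1$ iterations they are within
$O_{k,\nu,\nu'}(t^{-1/4})$ of regular densities. Applying \eqref{eq:U} to $t$
further iterations shows that $(\nu-\nu')(\vf\circ T_\eps^s)\to0$ as
$s\to\infty$. Taking a phase for $\nu'$, we see that \eqref{eq:U} implies the
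conclusion of b).

\emph{2. The range $\eps\leq\eps_-$.} Take $t$ from Lemma~\ref{lem:W}d). Let
$\zeta=f^1-f^0$ be a step at $i$, and let $S$ be the cube of radius $t$ around
$i$. The marginals of $P^tf^0$ and $P^tf^1$ outside $S$ agree, so
\[
 P^t\zeta=(P^tf^1-\Pi_S^-P^tf^1)-(P^tf^0-\Pi_S^-P^tf^0).
\]
By Proposition~\ref{prop:cone}a), both brackets are sums of steps. They have
no mass outside $S$, and their masses at $j\in S$ are $\int\ell(x_j)P^tf^1$
and $\int\ell(x_j)P^tf^0$. Apply \eqref{eq:pca} in the backward light cone of
$(j,t)$. By Lemma~\ref{lem:W}d) and the choice of $\delta$, each of these
masses is at most $|\zeta|/(4|S|)$.

Thus $P^t$ maps a signed sum of steps with total mass at most $M$ at every
site to one with total mass at most $M/2$ at every site. For regular
probability densities, $P(f-f')=(Pf-f^-)-(Pf'-f^-)$ is such a sum with $M=2m$.
Since $P$ preserves regularity, \eqref{eq:U} follows.

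\emph{3. The extreme phases.} From now on $\eps\in[\eps_-,\bar\eps]$. By
Proposition~\ref{prop:cone}a),b), the sequence $P^tf^-$ increases for
$\preceq$, the sequence $P^tf^+$ decreases, and
\begin{equation}\label{eq:sandwich}
 P^tf^-\preceq P^{t+1}f\preceq P^tf^+
\end{equation}
for each regular probability density $f$. By \eqref{eq:tv}, the
finite-dimensional marginals of the iterates of $\nu^\pm$ converge in total
variation. The limits $\mu^\pm_\eps$ are translation invariant phases. Put
\[
 \Delta(\eps)=\mu^+_\eps(\ell(x_0))-\mu^-_\eps(\ell(x_0))\geq0 .
\]
If $\Delta(\eps)>0$, there are two phases. If $\Delta(\eps)=0$, then
\eqref{eq:sandwich} and \eqref{eq:tv} give \eqref{eq:U}. By part 2,
$\Delta(\eps_-)=0$.

By \eqref{eq:pca} and Lemma~\ref{lem:W}c), the process $\ell(T_\eps^tx)$
satisfies the hypothesis of Lemma~\ref{lem:toom} under $\nu^-$. For
$\eps\geq\eps_+$ it satisfies the reversed hypothesis under $\nu^+$. In that
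case $\mu_\eps^-\{\ell(x_0)=0\}\geq\frac34$ and
$\mu^+_\eps\{\ell(x_0)=m\}\geq\frac34$, so $\Delta>0$ on $[\eps_+,\bar\eps]$.
Write $\mu^\pm_\eps(\B_t)$ for the probability that
$(\ell(T_\eps^sx))_{s<t}\in\B_t$. The lemma also gives
\begin{equation}\label{eq:minus}
 \mu^-_\eps(\B_t)\leq4^{-t}\qquad\text{for all }\eps\in[\eps_-,\bar\eps].
\end{equation}

\emph{4. A bound on $\Delta$.} We claim that for all $t\geq1$,
\begin{equation}\label{eq:Delta}
 \Delta(\eps)\leq m\,\mu^+_\eps(\B_t)+m(2t+1)^d2^{-t}.
\end{equation}
Write $P^s(f^+-f^-)$ as a sum of steps $\zeta_0$. Their total mass at each
site is at most $m$. By Proposition~\ref{prop:cone}b), write each $P\zeta_0$
as a sum of steps $\zeta_1$, its children, and continue for $t$ generations. A
lineage $(\zeta_0,\dots,\zeta_t)$ has sites $i_r$ with $|i_{r+1}-i_r|\leq1$,
and bases $\eta^r$. We have
\[
 \int\ell(x_0)\,P^{s+t}(f^+-f^-)=\sum_{\text{lineages with }i_t=0}|\zeta_t| .
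\]

Apply \eqref{eq:lower} $t$ times to the nonnegative nondecreasing function
$\Psi=1_{\B_t}(\eta^0,\dots,\eta^{t-1})\,\eta_0^t$. It shows that the lineages
with $(\eta^0,\dots,\eta^{t-1})\in\B_t$ contribute at most
\[
 \int\Psi_\eps\,P^s(f^+-f^-)\leq m\int(1_{\B_t})_\eps\,P^sf^+ .
\]

Call a step \emph{quiet} if its base vanishes within distance $2$ of its site.
In every remaining lineage, at least $t/2$ of $\zeta_0,\dots,\zeta_{t-1}$ are
quiet. The children of a step $\zeta=f^1-f^0$ at $i$ have total mass at most
$\sum_{j\in i-V}\int\ell(x_j)Pf^1\leq m|V||\zeta|$. If $\zeta$ is quiet, this
improves by the factor $2q$, by \eqref{eq:pca} and Lemma~\ref{lem:W}c),
because $R$ erases an isolated $1$. Sum over the at most $2^t$ sets of quiet
times, and over the steps $\zeta_0$ with $|i_0|\leq t$. The remaining lineages
contribute at most $m(2t+1)^d(2m|V|\sqrt{2q})^t$. Letting $s\to\infty$ proves
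\eqref{eq:Delta}.

\emph{5. The threshold.} Let $\eps_-\leq\eps\leq\eps'\leq\bar\eps$ and
$\Delta(\eps')=0$. Then $\mu^+_{\eps'}=\mu^-_{\eps'}$. Lemma~\ref{lem:mono},
applied to $f^+$ and the time shifts of $\B_t$, and \eqref{eq:minus} give
\[
 \mu^+_\eps(\B_t)\leq\mu^+_{\eps'}(\B_t)=\mu^-_{\eps'}(\B_t)\leq4^{-t}.
\]
By \eqref{eq:Delta}, $\Delta(\eps)=0$. So the zeros of $\Delta$ form an
interval that contains $\eps_-$ and misses $[\eps_+,\bar\eps]$. Its right
endpoint $\eps_c\in[\eps_-,\eps_+]$ satisfies b) and c). The last assertion of
the theorem follows from that of Lemma~\ref{lem:W}. \qed

\section{The Peierls estimate}\label{sec:peierls}

\noindent\textbf{Proof of Lemma~\ref{lem:toom}.}
We first check Toom's erosion condition. It asks for an integer $h$ and linear
forms $\lambda_1,\dots,\lambda_p$ on $\RR^{d+1}$, with sum zero, such that
\begin{equation}\label{eq:eroder}
 (R^h\eta)_0\neq0\ \Longrightarrow\ \text{for each $r$ there is $j$ with }
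 |j|\leq h,\ \eta_j\neq0,\ \lambda_r(j,-h)\geq1.
\end{equation}
For the last assertion of the lemma we need the same with ``$\neq m$'' in
place of ``$\neq0$''.

In case (NE) take $h=1$ and the forms $-3j_1-t$, $-3j_2-t$ and
$3(j_1+j_2)+2t$. At $t=-1$ each equals $1$ at two of the three points of $V$.
This gives both versions.

In case (D) take $h=3$. On configurations that depend only on $j_1+j_2$, the
rule acts by
\[
 \dots33300\dots\ \mapsto\ \dots33110\dots\ \mapsto\ \dots32200\dots\
 \mapsto\ \dots33000\dots
\]
By monotonicity and symmetry, \eqref{eq:eroder} holds with the forms
$\pm(j_1+j_2)$. If $\eta=3$ on $\{j_1\geq1\}$, this persists, and on
$\{j_1=0\}$ the next three configurations are at least $1$, $2$ and $3$. So
the second version holds with the forms $\pm j_1$. The rest of the proof is
the same for both versions, and we treat the first.

Put $\eta^t\equiv0$ for $t<0$. Call a space-time point \emph{faulty} if there
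is an error within distance $h$ of it. Call a set \emph{linked} if it is
connected by jumps of length at most $2h$. We claim that, for some constant
$C_1$ depending only on the rule,
\begin{equation}\label{eq:contour}
 \parbox{.8\textwidth}{every nonzero point lies in a finite linked set
 $\Gamma$ that contains at least $|\Gamma|/C_1$ faulty points.}
\end{equation}
This is Toom's combinatorial lemma \cite{To}; see also \cite{Ga}. We include
the argument.

By \eqref{eq:eroder} and monotonicity, for a nonzero point $v$ that is not
faulty we can choose nonzero \emph{parents} $v_1,\dots,v_p$, $h$ time units
earlier and within distance $h$, with $\lambda_r(v_r)\geq\lambda_r(v)+1$. Let
$\mathcal G_t$ be the graph on the nonzero points of times $t,t-h,\dots$ in
which each point that is not faulty is joined to its parents. Choose $C_1$ so
that $|\sum_r\lambda_r(w_r)|\leq C_1-1$ whenever the points $w_r$ are within
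distance $2h$ of each other.

Let $u_1,\dots,u_p$ be points of time $t$, called poles, in one component of
$\mathcal G_t$. We show by induction on $t$ that they lie in a finite linked
subset $\Gamma$ of that component whose number $s$ of faulty points satisfies
\begin{equation}\label{eq:span}
 |\Gamma|+\sum_r\lambda_r(u_r)\leq1+C_1(s-1).
\end{equation}
With $u_1=\dots=u_p$ this gives \eqref{eq:contour}.

If some pole is faulty, as is always the case for $t\leq h$, the component is
that single point and \eqref{eq:span} holds. Otherwise let $u_r'$ be the
$r$-th parent of $u_r$. A \emph{fork} is a pair of parents of one point of
time $t$. The components of $\mathcal G_{t-h}$ inside our component are
connected to each other by forks. Take a minimal tree, with $\nu$ such
components and $\nu-1$ forks, that contains all the $u_r'$. Define the $r$-th
pole of each of these components to be $u_r'$ if it contains $u_r'$, and
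otherwise its endpoint of the fork leading towards $u_r'$. By minimality, both
endpoints of every fork are poles. So the sets $\Gamma_1,\dots,\Gamma_\nu$
given by induction, together with the $u_r$, form a linked set $\Gamma$. Each
fork supplies exactly one $r$-th pole for each $r$. Summing \eqref{eq:span}
over the disjoint sets $\Gamma_\iota$, we get
\begin{align*}
 |\Gamma|+\sum_r\lambda_r(u_r)
 &\leq\sum_\iota|\Gamma_\iota|+\sum_r\lambda_r(u_r')\\
 &\leq\nu+C_1(s-\nu)+(C_1-1)(\nu-1)=1+C_1(s-1).
\end{align*}

We turn to the probabilities. Any set of $s$ points contains a fixed
proportion of points at mutual distances greater than $2h$. So all $s$ points
are faulty with probability at most $\tilde q^{\,s}$, where $\tilde q\to0$ as
$q\to0$. The number of linked sets of a given size through a given point grows
at most exponentially with the size. Hence, for fixed $c>0$ and small $q$, the
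following holds for all $M\geq1$. With probability at least $1-4^{-M}$, a
given point lies in no finite linked set of size at least $M$ in which a
proportion at least $c$ is faulty. With \eqref{eq:contour}, this proves the
first bound of the lemma.

On the event in the second bound, there are at least $t/2$ nonzero points at
distinct times, each within distance $2$ of a path that ends at $(0,s+t)$.
Take their sets from \eqref{eq:contour}, and select disjoint ones greedily in
order of decreasing size. Let $\Sigma$ be the total size of the selected sets.
Each of the points is within distance $4h|\Gamma|$ of the point that produced
some selected $\Gamma$. As the times are distinct, $t/2\leq9h\Sigma$. The
union of the path and the selected sets is linked, has between $t$ and
$(36h+1)\Sigma$ points, and contains at least $\Sigma/C_1$ faulty points. This
proves the second bound. \qed

\section{From bounded variation to regularity}\label{sec:bv}

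\noindent\textbf{Proof of Proposition~\ref{prop:bv}.}
We may assume that $f=u\rho_\Lambda$ with $u$ positive and $C^1$ on each
closed cell. Indeed, cut $f$ off near the endpoints of the $J_a$ in each
variable, mollify, add a small multiple of $\rho_\Lambda$, and normalize. This
approximates $f$ in $L^1$. It multiplies $\Var f$ by at most $C$, because the
one-site marginals of $f$ are bounded by $\Var f$. By \eqref{eq:P} and
Proposition~\ref{prop:one}a), $P$ preserves this class of densities.

Write $\Ent(f|g)=\int f\log(f/g)$, and put
\[
 H(f)=\inf_g\Ent(f|g),\qquad D(f)=\sum_l\int(|\partial_l\log u|-1)_+\,f,
\]
where the infimum is over regular probability densities. By Pinsker's
inequality it suffices to bound $H(P^tf)$.

\emph{1. We have $H(f)\leq D(f)$.} The argument follows the pattern of the HWI
inequality of Otto and Villani \cite{OV}. We use the energy inequality of
optimal transport \cite[Theorem 2.8]{Ag}, see also \cite{CGH}, in this form.
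Let $f,g$ be bounded probability densities on a ball, with $f$ Lipschitz. Let
$c\geq0$ be a smooth, uniformly convex cost of quadratic growth with $c(0)=0$,
and let $S$ be the $c$-optimal map from $f$ to $g$. Then
\begin{equation}\label{eq:agueh}
 \int f\log f-\int g\log g\leq\int\nabla f(x)\cdot(x-Sx)\,dx .
\end{equation}
(No lower bound on the densities is needed. Add a small constant to both and
let it tend to zero; the optimal maps converge in $f$-measure by uniqueness of
the optimal plan.)

We choose $g$ with the same cell masses as $f$. So we may work on one cell and
assume that $f$ has mass one there. Let $\psi$ maximize
$\int\psi f-\log\int e^\psi\rho_\Lambda$ among the functions on the cell that
are $1$-Lipschitz for the $\ell^1$ norm. Normalize it so that
$g=e^\psi\rho_\Lambda$ has mass one. Maximality gives
$\int(\psi'-\psi)(f-g)\leq0$ for every competitor $\psi'$. By Kantorovich
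duality, $\int\psi(f-g)$ equals the transport distance $d_1(f,g)$ for the
$\ell^1$ norm. By \eqref{eq:agueh} and the concavity of $\log\rho_\Lambda$ on
the cell,
\begin{align*}
 \Ent(f|g)+d_1(f,g)&=\int f\log u-\int g\psi
 \leq\int\nabla\log u\cdot(x-Sx)\,f\\
 &\leq\int\|x-Sx\|_1\,f+D(f).
\end{align*}
The last inequality uses $|x_l-(Sx)_l|\leq1$. Take
$c(z)=\sum_l\big((z_l^2+\kappa^2)^{1/2}-\kappa+\kappa z_l^2\big)$ and let
$\kappa\to0$. Then $\int\|x-Sx\|_1f\to d_1(f,g)$, which proves the claim.

\emph{2. A priori bounds.} Write $Pf=\tilde u\rho_\Lambda$ and
$\beta_l=|\rho'/\rho|(x_l)$. Differentiating \eqref{eq:P} gives
\begin{equation}\label{eq:der}
 |\partial_j\tilde u|\,\rho_\Lambda\leq\frac CN\sum_l|\Phi^{-1}_{lj}|\,
 P|\partial_lf| .
\end{equation}
The density $\bar f$ of $(\Phi x)_j$ has variation at most $C\Var f$. So the
$j$-th marginal of $Pf$ is at most
\[
 \rho\cdot\frac1N\sum_b\bar f\circ\chi_b\leq\Big(1+\frac CN\Var f\Big)\rho .
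\]
Together with \eqref{eq:der}, this gives $\Var Pf\leq\frac12\Var f+C$ and
$D(Pf)\leq|\Lambda|\Var f$ for large $N$. Since $\Var f\geq1$ and
$\int|\rho'/\rho|^{2d+2}\rho<\infty$, we obtain for $t,M\geq1$
\begin{equation}\label{eq:tail}
 \sum_l\int(\beta_l-M)_+\,P^tf\leq C|\Lambda|M^{-2d-1}\Var f .
\end{equation}

\emph{3. Contraction.} Let $E_f\vf=P(\vf f)/Pf$ be the conditional expectation
of $\vf$ under $f$, given the image point $x$. For regular $g$,
\eqref{eq:PZ} and Lemma~\ref{lem:grid}a) give
$E_g\prod_{l\in B}\beta_l\leq C_2^{|B|}$ for all $B$, with $C_2$ independent
of $N$. Put $\beta_l^M=\min(\beta_l,M)$. Then
\[
 E_g\exp\Big(\frac1M\sum_{l\in B}\beta^M_l\Big)
 \leq E_g\prod_{l\in B}\Big(1+\frac{2\beta_l}M\Big)\leq e^{2C_2|B|/M}.
\]
For each $x$, use the variational formula for relative entropy with
$B=\{l:E_f\beta_l^M>2C_2\}$. It bounds $\sum_l(E_f\beta_l^M-2C_2)_+$ by $M$
times the relative entropy of the two conditional laws given $x$. By the chain
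rule, this relative entropy has $Pf$-mean $\Ent(f|g)-\Ent(Pf|Pg)$. As $Pg$ is
regular, minimizing over $g$ yields
\begin{equation}\label{eq:prod}
 \int\sum_l(E_f\beta^M_l-2C_2)_+\,Pf\leq M\big(H(f)-H(Pf)\big).
\end{equation}

Now insert
\[
 |\partial_lf|\leq\big((|\partial_l\log u|-1)_++1+\beta_l^M
 +(\beta_l-M)_+\big)f
\]
into \eqref{eq:der}, divide by $Pf$, and use
$E_f\beta^M_l\leq2C_2+(E_f\beta^M_l-2C_2)_+$. For large $N$, independent of
$M$, the constant terms $1+2C_2$ contribute at most $1$ to
$|\partial_j\log\tilde u|$. Sum the other terms over $j$, integrate against
$Pf$, and use \eqref{eq:prod}. The result is
\[
 D(Pf)\leq\tfrac12D(f)+M\big(H(f)-H(Pf)\big)+\sum_l\int(\beta_l-M)_+f .
\]
Put $A_t=D(P^tf)+MH(P^tf)$. By part 1, $A_t\leq2MD(P^tf)$. Hence
$A_1\leq2M|\Lambda|\Var f$, and by \eqref{eq:tail},
\[
 A_{t+1}\leq\Big(1-\frac1{4M}\Big)A_t+C|\Lambda|M^{-2d-1}\Var f
 \qquad(t\geq1).
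\]
It follows that
\[
 H(P^tf)\leq A_t/M\leq C|\Lambda|\big(e^{-(t-1)/(4M)}+M^{-2d-1}\big)\Var f .
\]
The choice $M=\sqrt t$ completes the proof. \qed

\section{Finite lattices}\label{sec:finite}

\noindent\textbf{Proof of Theorem~\ref{thm:finite}.}
Let $f$ be a regular probability density. By Proposition~\ref{prop:one}a),
$Pf$ is $\frac12$-regular and $Pf\geq c\rho_\Lambda$, where
$c=(e^{-\delta}\min W)^{|\Lambda|}$. So $Pf-\frac c2\rho_\Lambda$ is regular.
For any two regular probability densities we therefore have
$P(f-f')=\lambda(f_1-f_1')$, where $f_1,f_1'$ are regular probability
densities and $\lambda=1-\frac c2\int\rho_\Lambda<1$. Thus $P^tf$ converges
exponentially fast in $L^1$ to a $\frac12$-regular invariant density
$h\geq c\rho_\Lambda$ that does not depend on $f$.

By Proposition~\ref{prop:bv} and the density of functions of bounded variation
in $L^1$, we have $P^tf\to h\int f$ for every $f\in L^1$. This gives
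uniqueness and mixing. If $\vf$ is Lipschitz, then $(\vf+A)h$ is regular for a
large constant $A$, so correlations decay exponentially. Finally, $T_\eps=\tau$
when $L=1$. So $\tau$ is mixing, as stated in Theorem~\ref{thm:main}. \qed

\end{document}
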